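\documentclass[11pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\tr}{{\mathrm{t}}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\Prim}{{\operatorname{Prim}}}
\newcommand{\supp}{{\operatorname{supp}}}

\begin{document}
\title[Opposite Algebras and the UCT]{Purely Infinite C*-Algebras
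 not Anti-isomorphic to Themselves
 and the Universal Coefficient Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all separable nuclear C*-algebras satisfy the Universal
Coefficient Theorem (UCT) if and only if every separable nuclear purely
infinite C*-algebra with real rank zero and finitely many ideals is
isomorphic to its opposite. Without either of the last two hypotheses,
there are counterexamples in the UCT class. One of them has exactly one
nontrivial ideal, and is distinguished from its opposite by its six-term
sequence in K-theory. We also construct a single nuclear C*-algebra $E,$
with finitely many ideals, such that for a Kirchberg algebra $N$ the
algebra $E \otimes N$ is stably isomorphic to its opposite exactly when
$N$ is stably isomorphic to $\cO_2.$ Finally, we show that certain
failures of the UCT in K-homology would produce a Kirchberg algebra not
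isomorphic to its opposite.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

Reversing the multiplication of a C*-algebra $A$ gives its opposite
algebra $A^{\op}.$ An isomorphism $A \to A^{\op}$ is the same thing as a
complex linear *-anti-automorphism of~$A.$ When one exists, $A$ is called
anti-isomorphic to itself.

This paper shows that the UCT problem, which asks whether every separable
nuclear C*-algebra satisfies the Universal Coefficient Theorem
of~\cite{RS}, is equivalent to a problem about anti-automorphisms.

Connes~\cite{Co} found the first factor with no anti-automorphism.
Phillips gave examples among continuous trace C*-algebras~\cite{Ph1} and
among simple separable C*-algebras~\cite{Ph2}. Phillips and
Viola~\cite{PV} gave a simple separable exact example, and asked for a
purely infinite one and for a nuclear one (Questions 8.2 and~8.3
of~\cite{PV}). In the nuclear case, equivariant examples were found
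in~\cite{DHP}, and nonseparable examples, assuming the diamond principle,
in~\cite{FH}. Moradi has recently answered both questions, with an exact
nonnuclear purely infinite algebra~\cite{Mo1} and with an AH~algebra which
does not absorb the Jiang-Su algebra~\cite{Mo2}.

It remains to ask for both properties at once. A Kirchberg algebra not
isomorphic to its opposite would be a counterexample to the UCT; see
Section~5.3 of~\cite{Mo2}. We are not aware of any earlier implication in
the other direction. We prove both implications for a class slightly
larger than that of Kirchberg algebras. Our main result,
Theorem~\ref{T:Main}, says that the following are equivalent.
\begin{enumerate}
\item
Every separable nuclear C*-algebra satisfies the UCT.
\item
Every separable nuclear purely infinite C*-algebra with real rank zero and
finitely many ideals is isomorphic to its opposite.
\end{enumerate}
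Earlier reformulations of the UCT problem involve the K-theoretic
uniqueness of $\cO_2$ (due to Kirchberg; we use this one), finite cyclic
group actions on~$\cO_2$~\cite{BSz}, and Cartan subalgebras~\cite{BL}.

Neither real rank zero nor finiteness of the ideal lattice can be dropped
from~(2). In particular, there is an extension of one UCT Kirchberg
algebra by another which is not stably isomorphic to its opposite
(Theorem~\ref{T:OneIdeal}). Thus, although the K-groups of an algebra and
its opposite agree, K-theory can distinguish the two as soon as there is a
single nontrivial ideal. We do not decide the UCT problem, and we do not
prove that the simple case of~(2) already implies~(1).
Theorem~\ref{T:Simple} is a partial result in that direction.

The proof that (1) implies~(2) uses resolutions in ideal related
KK-theory, following the methods of Meyer and Nest~\cite{MN},
Bentmann~\cite{Be}, and Bentmann and Meyer~\cite{BM}. Real rank zero makes
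the resolution so short that passing to the opposite cannot change it. For
the converse we start, as in~\cite{Ph1}, from the fact that the opposite of
a continuous trace algebra has the conjugate twist. We show that a suitable
twist can be recovered from the KK-theory of finitely many ideals, even
after tensoring with an algebra $N$ about which we know only that
$KK (N, N) \neq 0.$

Section~\ref{Sec:2} collects definitions and the results we quote. The
examples in the UCT class are in Section~\ref{Sec:3}. In
Section~\ref{Sec:4} we construct anti-automorphisms of algebras with real
rank zero. The algebra $E$ of the abstract is described in
Section~\ref{Sec:5}, and the main theorem is proved in
Section~\ref{Sec:6}. Section~\ref{Sec:7} treats the simple case, and
Section~\ref{Sec:8} lists some questions.

\section{Definitions}\label{Sec:2}

Ideals are closed and two sided, and $\cK$ is the algebra of compact
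operators on~$\ell^2.$ Pure infiniteness is meant in the sense
of~\cite{KR1}. It is preserved by passage to hereditary subalgebras, by
extensions, and by stable isomorphism, and it implies that all nonzero
projections are properly infinite (Section~4 of~\cite{KR1}). A
\emph{Kirchberg algebra} is a simple separable nuclear purely infinite
C*-algebra. The following results of Kirchberg and Phillips can be found
in Chapters 7 and~8 of~\cite{Ro2}.

\begin{theorem}\label{T:KP}
\begin{enumerate}
\item\label{KP:1}
Every Kirchberg algebra absorbs $\cO_{\infty}$ tensorially, and every
separable nuclear C*-algebra is KK-equivalent to a unital Kirchberg
algebra.
\item\label{KP:2}
Every KK-class between stable Kirchberg algebras is represented by an
injective homomorphism, and by an isomorphism if the class is invertible.
\item\label{KP:3}
All separable nuclear C*-algebras satisfy the UCT if and only if every
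unital Kirchberg algebra $N$ with $K_* (N) = 0$ has $KK (N, N) = 0.$
\end{enumerate}
\end{theorem}

\begin{notation}\label{N:kappa}
Transposition $a \mapsto a^{\tr}$ is an anti-isomorphism
$M_n (A) \to M_n (A^{\op}).$ We write
$\kappa \colon K_* (A) \to K_* (A^{\op})$ for the natural isomorphism
given by $[e] \mapsto [e^{\tr}]$ on projections and
$[u] \mapsto [u^{\tr}]$ on unitaries.
\end{notation}

\begin{definition}
Let $X$ be a finite $T_0$~space. The smallest open set containing
$x \in X$ is denoted by $U_x.$ We order $X$ by $x \leq y$ if
$U_x \subseteq U_y,$ so that the open sets are the downward closed sets.

A \emph{C*-algebra over~$X$} is a C*-algebra $A$ with a continuous map
$\Prim (A) \to X.$ It is \emph{tight} if this map is a homeomorphism. An
open set $U$ determines an ideal $A (U),$ and a locally closed set
$Y = V \setminus U,$ with $U \subseteq V$ open, determines a subquotient
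$A (Y) = A (V) / A (U).$ Homomorphisms over $X$ are required to respect
the ideals $A (U).$ We let $P_x$ be the algebra $\C,$ with $P_x (U) = \C$
if $x \in U$ and $P_x (U) = 0$ otherwise.
\end{definition}

We write $KK (X)$ for the ideal related Kasparov category of separable
C*-algebras over~$X,$ and $KK (X; A, B)$ for its morphism groups.
Kasparov products are written as compositions.

\begin{theorem}[Sections 3--5 of~\cite{MN}]\label{T:MN}
Let $X$ be a finite $T_0$~space.
\begin{enumerate}
\item\label{MN:1}
Every homotopy invariant, stable, split exact functor from separable
C*-algebras over $X$ to an additive category factors uniquely through
$KK (X).$
\item\label{MN:2}
The category $KK (X)$ is triangulated, by the mapping cone triangles, and
has countable direct sums. For $Y$ locally closed, $A \mapsto A (Y)$ is an
exact functor $KK (X) \to KK (Y).$
\item\label{MN:3}
There is a natural isomorphism $KK_* (X; P_x, A) \cong K_* (A (U_x)).$
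\item\label{MN:4}
Let $\cB (X)$ be the localizing subcategory generated by the
objects~$P_x.$ A separable nuclear C*-algebra $A$ over $X$ is in $\cB (X)$
if and only if $A (\{ x \})$ satisfies the UCT for all $x \in X.$
\item\label{MN:5}
Every separable nuclear C*-algebra over $X$ is $KK (X)$-equivalent to one
which is in addition tight, stable, and purely infinite.
\end{enumerate}
\end{theorem}

We write exact triangles as $A \to B \to C \to A [1],$ where $[1]$ is the
inverse of suspension.

\begin{remark}\label{R:op}
By Theorem~\ref{T:MN}(\ref{MN:1}), the assignment $A \mapsto A^{\op}$
defines an automorphism of the category $KK (X).$ It commutes with
suspensions and mapping cones, so it is exact. Likewise, tensoring with a
separable nuclear C*-algebra defines a functor on $KK (X).$ Applying
Theorem~\ref{T:MN}(\ref{MN:1}) to a category of diagrams shows that natural
transformations between functors as in that statement remain natural on
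$KK (X).$ This applies to $\kappa,$ and to the maps in the six-term
sequences of the extensions
$0 \to A (U) \to A (V) \to A (V \setminus U) \to 0.$
\end{remark}

\begin{theorem}[Kirchberg~\cite{Ki}; see~\cite{Ga} for a proof]\label{T:Ki}
Let $A$ and $B$ be separable, nuclear, stable, $\cO_{\infty}$-absorbing
C*-algebras which are tight over~$X.$ Then every invertible element of
$KK (X; A, B)$ is the class of an isomorphism over~$X.$
\end{theorem}

\begin{definition}
A C*-algebra $A$ over $X$ is \emph{$K_0$-liftable} if
$K_0 (A (V)) \to K_0 (A (V \setminus U))$ is surjective for all open sets
$U \subseteq V.$
\end{definition}

\begin{proposition}\label{P:PR}
Let $A$ be separable, purely infinite, and tight over a finite
$T_0$~space. Then $A$ has a full projection, and $A$ has real rank zero if
and only if it is $K_0$-liftable. If $A$ is also nuclear and stable and has
real rank zero, then $A \cong A \otimes \cO_{\infty}.$
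\end{proposition}

\begin{proof}
See Proposition~2.7 and Theorem~4.2 of~\cite{PR}, and Section~9
of~\cite{KR2}.
\end{proof}

\section{The six-term sequence of the opposite algebra}\label{Sec:3}

Throughout this section, $p$ is an odd prime.

\begin{lemma}\label{L:Sign}
Let $I$ be an ideal in a C*-algebra~$A.$ The isomorphisms $\kappa$ carry
the six-term sequence of $I \subseteq A$ to that of
$I^{\op} \subseteq A^{\op},$ except that the index map changes sign.
\end{lemma}

\begin{proof}
Four of the maps are induced by homomorphisms, and so commute
with~$\kappa.$ The exponential map is computed by lifting a projection $e$
to a selfadjoint matrix $h$ and forming $\exp (2 \pi i h).$ Since $h^{\tr}$
lifts $e^{\tr}$ and $\exp (2 \pi i h^{\tr}) = \exp (2 \pi i h)^{\tr},$ it
also commutes with~$\kappa.$ The index of a unitary $u$ is
$[1 - v^* v] - [1 - v v^*],$ where $v$ is a partial isometry lifting
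$u \oplus 0.$ Now $v^{\tr}$ lifts $u^{\tr} \oplus 0,$ and
\[
(v^{\tr})^* v^{\tr} = (v v^*)^{\tr},
\qquad
v^{\tr} (v^{\tr})^* = (v^* v)^{\tr}.
\]
So the two terms of the index are exchanged.
\end{proof}

Often this sign can be removed by changing the identifications of the
groups. For the following sequences it cannot.

\begin{definition}\label{D:omega}
An extension has \emph{type~$p$} if all six groups in its six-term
sequence are isomorphic to $\Z / p^2 \Z$ and all six maps have image of
order~$p.$ In this case, choose generators $g_1, \ldots, g_6$ of the six
groups, in cyclic order, and set $g_7 = g_1.$ The $k$th map sends $g_k$ to
$p n_k g_{k + 1}$ for a unique $n_k \in (\Z / p \Z)^{\times}.$ Define
\[
\omega = n_1 n_2 \cdots n_6 \in (\Z / p \Z)^{\times}.
\]
\end{definition}

\begin{lemma}\label{L:omega}
The six-term sequence of an extension of type~$p$ is not isomorphic to
that of the opposite extension.
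\end{lemma}

\begin{proof}
Replacing $g_k$ by $m g_k$ multiplies $n_k$ by $m$ and multiplies
$n_{k - 1}$ by $m^{-1}$ (indices mod~$6$). So $\omega$ depends only on the
isomorphism class of the sequence. By Lemma~\ref{L:Sign}, the opposite
extension has invariant $- \omega,$ and $- \omega \neq \omega$ because $p$
is odd.
\end{proof}

\begin{theorem}\label{T:OneIdeal}
There is a unital separable nuclear purely infinite C*-algebra $D,$ with
exactly one nontrivial ideal, such that the ideal and the quotient satisfy
the UCT, and such that $D$ is not stably isomorphic to $D^{\op}.$
\end{theorem}

\begin{proof}
Six copies of $\Z / p^2 \Z,$ joined by multiplication by~$p,$ form a cyclic
exact sequence. By Proposition~5.4 of~\cite{Ro1}, every cyclic six-term
exact sequence of countable abelian groups is the sequence of an essential
extension
\begin{equation}\label{Eq:Ext}
0 \longrightarrow I \longrightarrow D_0 \longrightarrow F
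 \longrightarrow 0
\end{equation}
in which $I$ and $F$ are stable Kirchberg algebras satisfying the UCT. We
thus get such an extension of type~$p.$ The only nontrivial ideal of
$D_0 \otimes \cK$ is $I \otimes \cK,$ and an anti-automorphism would
preserve it. By Lemma~\ref{L:omega}, there is no anti-automorphism. Take
$D = e D_0 e$ for a full projection $e \in D_0$
(Proposition~\ref{P:PR}), so that $D \otimes \cK \cong D_0 \otimes \cK.$
\end{proof}

\begin{corollary}
The algebra $D$ is not stably isomorphic to the complexification of a real
C*-algebra, or to the full or reduced C*-algebra of a locally compact
groupoid with a Haar system.
\end{corollary}

\begin{proof}
All these algebras have anti-automorphisms. For groupoids, see~\cite{BS}.
\end{proof}

We will also need a version for homomorphisms.

\begin{lemma}\label{L:Arrow}
There are stable Kirchberg algebras $F$ and $B$ satisfying the UCT, and an
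injective homomorphism $\varphi \colon F \to B,$ such that:
\begin{enumerate}
\item\label{Arrow:1}
The mapping cone extension $0 \to S B \to C_{\varphi} \to F \to 0$ has
type~$p.$
\item\label{Arrow:2}
There are no KK-equivalences $\xi \colon F \to F^{\op}$ and
$\theta \colon B \to B^{\op}$ with
$\theta \circ [\varphi] = [\varphi^{\op}] \circ \xi.$
\end{enumerate}
\end{lemma}

\begin{proof}
The extension~(\ref{Eq:Ext}) is semisplit, so gives an exact triangle
$I \to D_0 \to F \to I [1].$ By Theorem~\ref{T:KP}, we can choose a stable
Kirchberg algebra $B$ which is KK-equivalent to $I [1]$ and represent the
last morphism by an injective homomorphism~$\varphi.$ Then $C_{\varphi}$ is
KK-equivalent to~$D_0,$ and $K_* (\varphi)$ agrees up to sign with the
boundary maps of~(\ref{Eq:Ext}). This gives~(\ref{Arrow:1}).

A pair $(\xi, \theta)$ as in~(\ref{Arrow:2}) would extend to an isomorphism
between the mapping cone triangles of $\varphi$ and $\varphi^{\op}.$ The
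boundary maps of a mapping cone extension are the maps induced by the
homomorphism, followed by natural suspension isomorphisms. So the two
mapping cone extensions would have isomorphic six-term sequences. These
extensions are opposite to each other, contradicting Lemma~\ref{L:omega}.
\end{proof}

The next construction is of a kind used in~\cite{DE} to encode a
homomorphism in an algebra with real rank zero.

\begin{theorem}\label{T:RR0Ex}
There is a separable nuclear purely infinite C*-algebra $G$ with real rank
zero, whose simple subquotients satisfy the UCT, such that
$G \not\cong G^{\op}.$
\end{theorem}

\begin{proof}
With $\varphi$ as in Lemma~\ref{L:Arrow}, set
\[
G = \Big\{ (a, (b_n)_{n \in \N}) \in F \oplus \ell^{\infty} (\N, B) \colon
 \lim_{n \to \infty} b_n = \varphi (a) \Big\}.
\]
This is a split extension of $F$ by $c_0 (\N, B),$ so it is nuclear and
purely infinite, and its simple subquotients are $F$ and~$B.$ It has real
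rank zero by Theorem~3.14 of~\cite{BP}.

Since $\varphi$ is injective, $c_0 (\N, B)$ is an essential ideal. So the
minimal ideals of $G$ are exactly the coordinate copies of~$B.$ An
isomorphism $G \to G^{\op}$ permutes them, and hence has the form
\[
(a, (b_n)_n) \mapsto \big( \xi (a), \, (\theta_n (b_{\sigma (n)}))_n \big)
\]
for a permutation $\sigma$ and isomorphisms $\xi \colon F \to F^{\op}$ and
$\theta_n \colon B \to B^{\op}.$ Taking $b_n = \varphi (a)$ for all~$n$
shows that $\theta_n \circ \varphi \to \varphi^{\op} \circ \xi$ pointwise.

These maps therefore define a homomorphism
$F \to C (\N \cup \{ \infty \}, B^{\op}).$ Subtracting the class of the
constant family $\varphi^{\op} \circ \xi,$ we get an element of
$KK (F, \, c_0 (\N, B^{\op}))$ with coordinates
$[\theta_n \circ \varphi] - [\varphi^{\op} \circ \xi].$ Since $F$ satisfies
the UCT and $K_* (F)$ is finitely generated, this group is
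$\bigoplus_n KK (F, B^{\op}).$ So some coordinate is zero, contradicting
Lemma~\ref{L:Arrow}(\ref{Arrow:2}).
\end{proof}

\section{Anti-automorphisms of algebras with real rank zero}\label{Sec:4}

We now show that there are no such examples which have both real rank zero
and finitely many ideals. Fix a finite $T_0$~space~$X.$

\begin{definition}
An object of $KK (X)$ is \emph{free} if it is a countable direct sum of
objects~$P_x.$
\end{definition}

A free object $P$ is commutative, so $P^{\op} = P.$ For every locally
closed set~$Y,$ the group $K_0 (P (Y))$ is free abelian, $\kappa$ is the
identity on it, and $K_1 (P (Y)) = 0.$

\begin{lemma}\label{L:Free}
Let $P$ and $Q$ be free. Then $KK (X; P [1], Q) = 0,$ and $f^{\op} = f$ for
every $f \in KK (X; P, Q).$
\end{lemma}

\begin{proof}
By Theorem~\ref{T:MN}(\ref{MN:3}), the first group is a product of groups
$K_1 (Q (U_x)),$ all of which vanish. By the same result, $f$ is determined
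by the maps $K_0 (P (U_x)) \to K_0 (Q (U_x))$ which it induces. Naturality
of $\kappa$ shows that $f^{\op}$ induces the same maps.
\end{proof}

\begin{lemma}\label{L:Cover}
Let $A$ be a separable $K_0$-liftable C*-algebra over~$X.$ Then there is an
exact triangle $R \to P \to A \to R [1],$ with $P$ free, such that for
every locally closed set $Y$ the map $K_0 (P (Y)) \to K_0 (A (Y))$ is
surjective and $K_1 (R (Y)) = 0.$
\end{lemma}

\begin{proof}
Take one copy of $P_x$ for each $x \in X$ and each element of
$K_0 (A (U_x)).$ This gives a free object $P$ and a morphism $P \to A$ for
which surjectivity holds when $Y = U_x.$

We prove surjectivity for open sets $U$ by induction on the size of~$U.$
Let $x$ be a maximal element of~$U,$ so that $U \setminus \{ x \}$ is open.
The map $K_0 (A (U_x)) \to K_0 (A (\{ x \}))$ is surjective by hypothesis.
By exactness, $K_0 (A (U))$ is therefore the sum of the images of
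$K_0 (A (U_x))$ and $K_0 (A (U \setminus \{ x \})).$ This completes the
induction. Surjectivity for $Y = V \setminus U$ follows from surjectivity
for $V$ and $K_0$-liftability.

Complete $P \to A$ to an exact triangle. The exact sequence
\[
K_0 (P (Y)) \longrightarrow K_0 (A (Y)) \longrightarrow K_1 (R (Y))
 \longrightarrow K_1 (P (Y)) = 0
\]
shows that $K_1 (R (Y)) = 0.$
\end{proof}

The next lemma is essentially contained in~\cite{Be}.

\begin{lemma}\label{L:Recog}
Let $Q \in \cB (X).$ Suppose that $K_0 (Q (Y))$ is free abelian and
$K_1 (Q (Y)) = 0$ for every locally closed set~$Y.$ Then $Q$ is
$KK (X)$-equivalent to a free object.
\end{lemma}

\begin{proof}
For each $x,$ choose a basis of $K_0 (Q (\{ x \})).$ Its elements lift to
$K_0 (Q (U_x)),$ since $K_1 (Q (U_x \setminus \{ x \})) = 0.$ The lifts
define a morphism $P \to Q$ with $P$ free. Since $P_y (\{ x \}) = 0$ for
$y \neq x,$ the map $K_* (P (\{ x \})) \to K_* (Q (\{ x \}))$ is bijective
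for every~$x.$ By induction and the Five Lemma,
$K_* (P (U)) \to K_* (Q (U))$ is bijective for every open set~$U.$ The cone
$C$ of $P \to Q$ thus satisfies $KK_* (X; P_x, C) = 0$ for all~$x.$ Since
$C$ is in the localizing subcategory generated by the~$P_x,$ it is zero.
\end{proof}

\begin{proposition}\label{P:KKop}
Let $A \in \cB (X)$ be $K_0$-liftable. Then there is an invertible element
of $KK (X; A, A^{\op})$ which induces $\kappa$ on $K_0 (A (U))$ for every
open set~$U.$
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:Cover} to~$A.$ The resulting object $R$ is
$K_0$-liftable, because all its $K_1$-groups vanish, so we can apply the
lemma again. We get exact triangles in $\cB (X),$
\[
R \stackrel{j}{\longrightarrow} Q_0 \stackrel{\pi}{\longrightarrow} A
 \longrightarrow R [1],
\qquad
Q_2 \stackrel{d}{\longrightarrow} Q_1 \stackrel{r}{\longrightarrow} R
 \longrightarrow Q_2 [1],
\]
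with $Q_0$ and $Q_1$ free, and with $K_1 (R (Y)) = K_1 (Q_2 (Y)) = 0$ for
all~$Y.$ Since $K_1 (R (Y)) = 0,$ the group $K_0 (Q_2 (Y))$ embeds in the
free abelian group $K_0 (Q_1 (Y)).$ By Lemma~\ref{L:Recog}, we may take
$Q_2$ to be free as well.

Now pass to opposites. By Lemma~\ref{L:Free}, we have $d^{\op} = d.$ So $R$
and $R^{\op}$ are both cones of~$d,$ and there is an invertible morphism
$\theta \colon R \to R^{\op}$ with $\theta \circ r = r^{\op}.$ Applying
Lemma~\ref{L:Free} to $j \circ r \colon Q_1 \to Q_0,$ we get
\[
(j^{\op} \circ \theta - j) \circ r = (j \circ r)^{\op} - j \circ r = 0.
\]
Therefore $j^{\op} \circ \theta - j$ factors through a morphism
$Q_2 [1] \to Q_0.$ Every such morphism is zero, so
$j^{\op} \circ \theta = j.$

The pair $(\theta, \id_{Q_0})$ now extends to an isomorphism from the first
triangle to its opposite. This gives an invertible morphism
$\psi \colon A \to A^{\op}$ with $\psi \circ \pi = \pi^{\op}.$ On
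$K_0 (Q_0 (U))$ we have
$\psi_* \circ \pi_* = (\pi^{\op})_* = \kappa \circ \pi_*.$ Since $\pi_*$
is surjective, $\psi_* = \kappa.$
\end{proof}

\begin{theorem}\label{T:SelfOp}
Let $A$ be a separable nuclear purely infinite C*-algebra with real rank
zero and finitely many ideals. If the simple subquotients of $A$ satisfy
the UCT, then $A \cong A^{\op}.$
\end{theorem}

\begin{proof}
Set $X = \Prim (A).$ By Theorem~\ref{T:MN}(\ref{MN:4}) and
Proposition~\ref{P:PR}, the algebra $A \otimes \cK$ is in $\cB (X),$ is
$K_0$-liftable, and absorbs~$\cO_{\infty}.$ Proposition~\ref{P:KKop} and
Theorem~\ref{T:Ki} give an anti-automorphism $\Phi$ of $A \otimes \cK$
which preserves every ideal~$J$ and satisfies $[\Phi (e)] = [e]$ in
$K_0 (J)$ for all projections $e \in J.$ If $e \neq 0$ and $J$ is the ideal
generated by~$e,$ then $e$ and $\Phi (e)$ are full and properly infinite
in~$J.$ So they are Murray-von Neumann equivalent, by Proposition~4.1.4
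of~\cite{Ro2}.

Identify $A$ with a corner of $A \otimes \cK.$ By real rank zero, there are
orthogonal projections $e_1, e_2, \ldots \in A$ such that the sums
$f_n = e_1 + \cdots + e_n$ form an approximate identity for~$A.$ Choose
$v_k \in A \otimes \cK$ with $v_k^* v_k = \Phi (e_k)$ and
$v_k v_k^* = e_k,$ and set $w_n = v_1 + \cdots + v_n.$ Then
$a \mapsto w_n \Phi (a) w_n^*$ is an anti-automorphism of $f_n A f_n.$ Each
of these maps extends the previous one, so together they define an
anti-automorphism of~$A.$
\end{proof}

\section{The description of the C*-algebra $E$}\label{Sec:5}

The algebra $E$ is a purely infinite model, with finitely many ideals, of a
continuous trace algebra with spectrum $\C P^2 \times S^1.$

\begin{notation}\label{N:Spaces}
Let $Z = \C P^2,$ with a fixed finite triangulation. A point $z \in Z$ has
barycentric coordinates $z_v,$ indexed by the vertices. The set
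$\supp (z) = \{ v \colon z_v > 0 \}$ is a simplex, and has at most five
elements. Let $X_0$ be the set of nonempty simplices, with the subcomplexes
as closed sets. Then $\supp \colon Z \to X_0$ is continuous.

Let $X_1 = \{ a, b, c_{+}, c_{-} \},$ in which a set is closed if it
contains $a$ and $b$ whenever it contains $c_{+}$ or~$c_{-}.$ Set
$C_{\pm} = \{ a, b, c_{\pm} \}.$ Regard $S^1$ as $[0, 1]$ with its
endpoints identified. Let $q_1 \colon S^1 \to X_1$ be the continuous map
which sends $0,$ $\frac{1}{2},$ $(0, \frac{1}{2}),$ and $(\frac{1}{2}, 1)$
to $a,$ $b,$ $c_{+},$ and $c_{-}$ respectively. From now on,
\[
X = X_0 \times X_1,
\qquad
q = \supp \times q_1 \colon Z \times S^1 \to X.
\]
\end{notation}

\begin{definition}\label{D:T}
Let $L$ be a Hermitian line bundle over~$Z.$ The Hilbert bundle
$L \otimes \ell^2$ is trivial, so we can choose a continuous family of
unitaries $u_z \colon L_z \otimes \ell^2 \to \ell^2.$ Define an
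automorphism $\alpha_L$ of $C (Z, \cK)$ by
$\alpha_L (f) (z) = u_z (1 \otimes f (z)) u_z^*,$ and set
\[
T_L = \big\{ f \in C \big( [0, 1], \, C (Z, \cK) \big) \colon
 f (1) = \alpha_L (f (0)) \big\}.
\]
Then $\Prim (T_L) = Z \times S^1,$ and $q$ makes $T_L$ a C*-algebra
over~$X.$
\end{definition}

For the conjugate bundle $\overline{L}$ we use the conjugate unitaries
$\overline{u_z}.$ Transposition in $\cK$ then gives an isomorphism
over~$X,$
\begin{equation}\label{Eq:Top}
(T_L)^{\op} \cong T_{\overline{L}}.
\end{equation}

An anti-automorphism may permute ideals. We enlarge $X$ to prevent this.

\begin{lemma}\label{L:Rigid}
There is a finite $T_0$~space $X',$ containing $X$ as a closed subspace,
whose lattice of open sets has no nontrivial automorphism.
\end{lemma}

\begin{proof}
Write $X = \{ x_1, \ldots, x_n \}.$ For each $k,$ adjoin a chain of $k n$
new points
\[
y_{k, 1} < y_{k, 2} < \cdots < y_{k, k n} < x_k,
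\]
and let $X'$ have the partial order generated by these relations and those
of~$X.$ Then $X$ is upward closed, hence closed.

A lattice automorphism permutes the join irreducible open sets, which are
the sets~$U_x.$ So it comes from an order automorphism $h$ of~$X'.$ The
minimal elements of $X'$ are the points $y_{k, 1}.$ The set $S_k$ of points
greater than or equal to $y_{k, 1}$ has more than $k n$ and at most
$(k + 1) n$ elements. So $h$ fixes $y_{k, 1}$ and preserves~$S_k.$ Each of
$y_{k, 2}, \ldots, y_{k, k n}, x_k$ is the least element of what remains of
$S_k$ when its predecessors are removed. So $h$ fixes these points too.
\end{proof}

\begin{definition}\label{D:E}
Let $H$ be the tautological line bundle over~$Z,$ and regard $T_H$ as a
C*-algebra over~$X'.$ By Theorem~\ref{T:MN}(\ref{MN:5}), it is
$KK (X')$-equivalent to a separable nuclear stable purely infinite algebra
$E_0$ which is tight over~$X'.$ Define $E = e E_0 e$ for some full
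projection $e \in E_0$ (Proposition~\ref{P:PR}).
\end{definition}

Thus $E$ is unital, separable, nuclear, and purely infinite, and has
finitely many ideals. Each ideal is KK-equivalent to an ideal of the type~I
algebra $T_H,$ and so satisfies the UCT.

\section{Anti-automorphisms of $E \otimes N$ and the UCT}\label{Sec:6}

Fix a separable nuclear C*-algebra~$N.$ We will recover the action of the
class of $L$ from the $KK (X)$-equivalence class of $T_L \otimes N.$ Two
adjustments are needed. A $KK (X)$-equivalence need not respect the action
of $C (Z),$ so we introduce a second copy of~$Z$ and keep only points close
to the diagonal. Also, the K-theory of $N$ may vanish, so we use
$KK (N, -)$ in place of~$K_0.$

\begin{definition}\label{D:F}
For $y \in Z,$ let $\sigma (y) = \{ v \colon y_v \geq \frac{1}{10} \}.$
This is a nonempty face of $\supp (y).$ Let $\Delta (y) \subseteq X_0$ be
the closed set consisting of all faces of $\sigma (y).$ For $x \in X$ and a
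closed set $C \subseteq X_1,$ the set
\[
O (x, C) = \{ y \in Z \colon x \notin \Delta (y) \times C \}
\]
is open. For a separable C*-algebra $M$ over~$X,$ define
\[
J_C (M) = \sum_{x \in X} C_0 (O (x, C)) \otimes M (U_x),
\qquad
F_C (M) = \big( C (Z) \otimes M \big) / J_C (M),
\]
and set $G_C (M) = KK (N, F_C (M)).$
\end{definition}

For a separable $C (Z)$-algebra~$B,$ a vector bundle $V$ over $Z$
determines the class of the bimodule $\Gamma (V) \otimes_{C (Z)} B$ in
$KK (B, B).$ This makes $KK (N, B)$ a module over $K^0 (Z),$ naturally for
$C (Z)$-linear homomorphisms. For $C' \subseteq C$ we have
$J_C (M) \subseteq J_{C'} (M),$ and hence a restriction map
$\rho^{C}_{C'} \colon G_C (M) \to G_{C'} (M).$ We write $G (M)$ for the
resulting diagram of $K^0 (Z)$-modules.

\begin{lemma}\label{L:Inv}
If $M$ and $M'$ are $KK (X)$-equivalent, then the diagrams $G (M)$ and
$G (M')$ are isomorphic.
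\end{lemma}

\begin{proof}
We check the hypotheses of Theorem~\ref{T:MN}(\ref{MN:1}). Clearly $F_C$ is
a functor, and it commutes with tensoring by $\cK$ and by $C ([0, 1]).$ So
$G$ is stable and homotopy invariant. Let $0 \to I \to M \to Q \to 0$ be an
extension over $X$ with a splitting $s$ over~$X.$ Then
$M (U) = I (U) \oplus s (Q (U))$ as Banach spaces, for every open set~$U.$
Hence
\[
J_C (M) = J_C (I) \oplus (\id \otimes s) (J_C (Q)),
\]
and $0 \to F_C (I) \to F_C (M) \to F_C (Q) \to 0$ is split exact. So $G$ is
split exact.
\end{proof}

\begin{lemma}\label{L:W}
Let $W = \{ (y, z) \in Z \times Z \colon \supp (z) \subseteq \sigma (y) \},$
with coordinate projections $p_1, p_2 \colon W \to Z.$ Then $W$ is compact,
$p_1$ is a homotopy equivalence, and $p_2$ is homotopic to~$p_1.$
\end{lemma}

\begin{proof}
The set $W$ is defined by the closed conditions that, for each vertex~$v,$
either $z_v = 0$ or $y_v \geq \frac{1}{10}.$ Let $s (y) \in Z$ be the point
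whose barycentric coordinates are proportional to
$\max (y_v - \frac{1}{10}, \, 0).$ Some coordinate of $y$ is at least
$\frac{1}{5},$ so $s$ is well defined and continuous. The fiber of $p_1$
over $y$ is the closed simplex spanned by $\sigma (y),$ and it contains
$s (y).$ So the straight line homotopy in each fiber retracts $W$ onto the
graph of~$s.$ Finally, if $(y, z) \in W,$ then $y$ and $z$ both lie in the
closed simplex spanned by $\supp (y).$ The segment from $y$ to $z$ gives a
homotopy from $p_1$ to~$p_2.$
\end{proof}

\begin{lemma}\label{L:Mono}
Let $L$ be a line bundle over~$Z,$ let $N'$ be a separable nuclear
C*-algebra, and let $M = T_L \otimes N'.$ Then
\[
G_{\{ a \}} (M) \cong K^0 (Z) \otimes KK (N, N')
\]
as $K^0 (Z)$-modules. The restriction maps from $C_{\pm}$ to $\{ a \}$ and
to $\{ b \}$ are bijective, and the automorphism
\[
\mu = \rho^{C_{-}}_{\{ a \}} \circ \big( \rho^{C_{-}}_{\{ b \}} \big)^{-1}
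 \circ \rho^{C_{+}}_{\{ b \}}
 \circ \big( \rho^{C_{+}}_{\{ a \}} \big)^{-1}
\]
of $G_{\{ a \}} (M)$ is multiplication by $[L]^{-1}.$
\end{lemma}

\begin{proof}
The algebra $C (Z) \otimes M$ consists of the sections of a locally trivial
bundle over $Z \times (Z \times S^1)$ with fiber $\cK \otimes N'.$ The
ideal $J_C (M)$ corresponds to the open set
$\bigcup_{x \in X} O (x, C) \times q^{-1} (U_x).$ The complement of
$\Delta (y) \times C$ is open, so it contains $x$ if and only if it
contains~$U_x.$ Therefore $(y, w)$ is in this union exactly when
$q (w) \notin \Delta (y) \times C.$ It follows that $F_C (M)$ is the
algebra of sections over $W \times q_1^{-1} (C).$

Set $B = C (W) \otimes \cK \otimes N',$ with $C (Z)$ acting through~$p_1.$
We obtain identifications
\[
F_{\{ a \}} (M) = F_{\{ b \}} (M) = B,
\quad
F_{C_{+}} (M) = C \big( [0, \tfrac{1}{2}], B \big),
\quad
F_{C_{-}} (M) = C \big( [\tfrac{1}{2}, 1], B \big),
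\]
the first two by evaluation at $0$ and at~$\frac{1}{2}.$ Three of the four
restriction homomorphisms are evaluations at endpoints. The one from
$C_{-}$ to $\{ a \}$ is $f \mapsto \beta^{-1} (f (1)),$ where
$\beta = p_2^* (\alpha_L) \otimes \id_{N'}.$ So all four are homotopy
equivalences, and $\mu = \beta_*^{-1}.$

The unitaries $u_z$ identify the Hilbert module $C (Z, \ell^2),$ on which
$C (Z, \cK)$ acts through~$\alpha_L,$ with
$\Gamma (L) \otimes_{C (Z)} C (Z, \ell^2),$ on which it acts in the
standard way. So the KK-class of $\alpha_L$ is that of tensoring with~$L,$
and likewise the KK-class of $\beta$ is that of tensoring with $p_2^* (L).$
By Lemma~\ref{L:W}, $p_2^* (L) \cong p_1^* (L).$ Thus $\beta_*$ is
multiplication by $[L] \in K^0 (Z).$

By Lemma~\ref{L:W} again, $p_1$ and a rank one projection in $\cK$ give a
$C (Z)$-linear homomorphism $C (Z) \otimes N' \to B$ which is a
KK-equivalence. A basis of $K^0 (Z) \cong \Z^3$ gives a KK-equivalence from
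$\C^3$ to $C (Z).$ So the exterior product identifies
$K^0 (Z) \otimes KK (N, N')$ with $KK (N, B).$
\end{proof}

\begin{proposition}\label{P:Detect}
If $T_H \otimes N$ is $KK (X)$-equivalent to its opposite, then
$KK (N, N) = 0.$
\end{proposition}

\begin{proof}
Set $M = T_H \otimes N.$ By~(\ref{Eq:Top}), we have
$M^{\op} \cong T_{\overline{H}} \otimes N^{\op}.$ Lemma~\ref{L:Inv} gives a
$K^0 (Z)$-linear bijection $G_{\{ a \}} (M) \to G_{\{ a \}} (M^{\op})$ which
intertwines the two automorphisms~$\mu.$ By Lemma~\ref{L:Mono}, these are
multiplication by $[H]^{-1}$ and by $[\overline{H}]^{-1} = [H].$ Therefore
$[H]^2 - 1$ annihilates $K^0 (Z) \otimes KK (N, N).$

With $t = [H] - 1,$ we have $K^0 (Z) = \Z [t] / (t^3).$ So
\[
0 = ([H]^2 - 1) (1 \otimes [\id_N])
  = t \otimes 2 [\id_N] + t^2 \otimes [\id_N].
\]
Since $1, t, t^2$ is a basis of $K^0 (Z),$ we get $[\id_N] = 0.$
\end{proof}

The last step is the reason for using $\C P^2.$ With $S^2$ in its place, we
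would obtain only $2 [\id_N] = 0.$

\begin{theorem}\label{T:Test}
Let $E$ be as in Definition~\ref{D:E}, and let $N$ be a Kirchberg algebra.
Then $E \otimes N$ is stably isomorphic to its opposite if and only if
$KK (N, N) = 0,$ that is, if and only if $N$ is stably isomorphic
to~$\cO_2.$
\end{theorem}

\begin{proof}
Set $A = E \otimes N \otimes \cK.$ Since $N$ is simple and nuclear, every
ideal of $A$ has the form $E (U) \otimes N \otimes \cK.$ So $A$ is tight
over~$X'.$ It absorbs $\cO_{\infty},$ and it is $KK (X')$-equivalent to
$T_H \otimes N.$

By Lemma~\ref{L:Rigid}, an isomorphism $A \to A^{\op}$ fixes every ideal,
and so is an isomorphism over~$X'.$ Restricting to the closed subspace~$X,$
we find that $T_H \otimes N$ is $KK (X)$-equivalent to its opposite. So
$KK (N, N) = 0$ by Proposition~\ref{P:Detect}.

Conversely, if $KK (N, N) = 0,$ then $A$ and $A^{\op}$ are both zero in
$KK (X'),$ and they are isomorphic by Theorem~\ref{T:Ki}. The last
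equivalence in the statement is Theorem~\ref{T:KP}(\ref{KP:2}).
\end{proof}

\begin{theorem}\label{T:Main}
The following are equivalent.
\begin{enumerate}
\item\label{Main:1}
Every separable nuclear C*-algebra satisfies the UCT.
\item\label{Main:2}
Every separable nuclear purely infinite C*-algebra with real rank zero and
finitely many ideals is isomorphic to its opposite.
\item\label{Main:3}
Every unital algebra as in~(\ref{Main:2}), with primitive ideal space~$X',$
is stably isomorphic to its opposite.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:SelfOp} shows that (\ref{Main:1}) implies~(\ref{Main:2}),
and clearly (\ref{Main:2}) implies~(\ref{Main:3}).

Assume~(\ref{Main:3}), and let $N$ be a unital Kirchberg algebra with
$K_* (N) = 0.$ The algebra $E \otimes N$ is unital, separable, nuclear,
purely infinite, and tight over~$X'.$ The ideals of $E$ satisfy the UCT, so
the K\"{u}nneth formula gives $K_* (E (U) \otimes N) = 0$ for every open
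set~$U.$ In particular, $E \otimes N$ is $K_0$-liftable, and it has real
rank zero by Proposition~\ref{P:PR}. By~(\ref{Main:3}) and
Theorem~\ref{T:Test}, we get $KK (N, N) = 0.$ Now (\ref{Main:1}) follows
from Theorem~\ref{T:KP}(\ref{KP:3}).
\end{proof}

\section{The simple case}\label{Sec:7}

The UCT predicts that a separable nuclear C*-algebra $N$ with
$K_* (N) = 0$ also has trivial K-homology group $K^0 (N) = KK (N, \C).$ We
show that a sufficiently nondegenerate failure of this prediction allows
one to encode the homomorphism of Lemma~\ref{L:Arrow} in a simple algebra.
The hypothesis below holds, for example, if $K^0 (N)$ has a nonzero
homomorphism to~$\Z.$

\begin{theorem}\label{T:Simple}
Suppose that there are a separable nuclear C*-algebra $N$ with
$K_* (N) = 0,$ and an odd prime~$p,$ such that $K^0 (N) / p^2 K^0 (N)$ has
an element of order~$p^2.$ Then there is a unital Kirchberg algebra which
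is not KK-equivalent, and hence not stably isomorphic, to its opposite.
\end{theorem}

\begin{proof}
Let $z \in KK (N, \C)$ represent an element of order~$p^2.$ Choose an exact
triangle
\[
\C \stackrel{p^2}{\longrightarrow} \C \stackrel{\eta}{\longrightarrow} M
 \stackrel{\partial}{\longrightarrow} \C [1].
\]
Then $\eta \circ z \in KK (N, M)$ has order~$p^2.$ Since $K_1 (M) = 0,$ the
groups $KK (M, M)$ and $KK (M, M [1])$ are cyclic of order~$p^2,$ generated
by $[\id_M]$ and by $\eta [1] \circ \partial.$

We claim that if $g$ is in one of these two groups and
$g \circ (z \otimes \id_M) = 0,$ then $g = 0.$ If $g = k [\id_M],$ compose
with $\id_N \otimes \eta$ to get $k (\eta \circ z) = 0.$ If
$g = k (\eta [1] \circ \partial),$ then
$k (\eta \circ z) [1] \circ (\id_N \otimes \partial) = 0.$ By exactness,
$k (\eta \circ z)$ is in $p^2 KK (N, M),$ which is zero. In both cases
$p^2$ divides~$k.$ The claim follows.

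Let $\varphi \colon F \to B$ be as in Lemma~\ref{L:Arrow}. We write
$\varphi$ also for its KK-class, and set
$y = z \otimes \id_F \in KK (N \otimes F, \, F).$ Choose exact triangles
\[
F \stackrel{\varphi}{\longrightarrow} B \stackrel{\psi}{\longrightarrow} C
 \longrightarrow F [1],
\qquad
N \otimes F \xrightarrow{\varphi \circ y} B
 \stackrel{b}{\longrightarrow} A \longrightarrow (N \otimes F) [1].
\]
Mapping cones of homomorphisms between nuclear algebras are nuclear, so by
Theorem~\ref{T:KP} we may take $A$ to be a unital Kirchberg algebra. The
K\"{u}nneth formula gives $K_* (N \otimes F) = 0,$ so $K_* (b)$ is
bijective. Also, $\psi$ factors through~$b,$ because
$\psi \circ \varphi \circ y = 0.$

Suppose that $\Theta \colon A \to A^{\op}$ is a KK-equivalence. Since $B$
satisfies the UCT and $K_* (b^{\op})$ is bijective, there is
$\theta \in KK (B, B^{\op})$ with $b^{\op} \circ \theta = \Theta \circ b.$
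It is bijective on K-theory, hence invertible. Since $\psi^{\op}$ factors
through $b^{\op},$ the morphism $\psi^{\op} \circ \theta$ factors
through~$b.$ Therefore
\[
\psi^{\op} \circ \theta \circ \varphi \circ y = 0.
\]
By the UCT, both $F$ and $C^{\op}$ are KK-equivalent to $M \oplus M [1].$
Applying the claim to the four components of
$\psi^{\op} \circ \theta \circ \varphi,$ we see that this morphism is zero.
So there is $\xi \in KK (F, F^{\op})$ with
$\theta \circ \varphi = \varphi^{\op} \circ \xi.$

For $i = 0, 1,$ the map $K_i (\theta \circ \varphi)$ is nonzero, while
$K_i (\varphi^{\op})$ vanishes on every proper subgroup of
$K_i (F^{\op}) \cong \Z / p^2 \Z.$ So $K_i (\xi)$ is surjective, hence
bijective. Thus $\xi$ is a KK-equivalence, contradicting
Lemma~\ref{L:Arrow}(\ref{Arrow:2}).
\end{proof}

\section{Open problems}\label{Sec:8}

The proof of Theorem~\ref{T:Simple} needs a nonzero morphism from $N$ to an
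algebra in the UCT class. We do not know that a failure of the UCT must
provide one.

\begin{question}
Suppose that every Kirchberg algebra is isomorphic to its opposite. Does
every separable nuclear C*-algebra satisfy the UCT?
\end{question}

The anti-automorphisms of Theorem~\ref{T:SelfOp} come from classification,
and the proof gives no control over their order.

\begin{question}
Does every algebra as in Theorem~\ref{T:SelfOp} have an anti-automorphism
of order two?
\end{question}

\end{document}
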